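\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\B{\mathfrak{B}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\J{\mathcal{J}}
\allowdisplaybreaks

\begin{document}

\begin{frontmatter}

\title{Sharp conditions for the minimality of Feller's solution of the forward Kolmogorov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feinberg, Mandava, and Shiryaev proved that the transition function of a nonhomogeneous jump Markov process on a standard Borel space is the minimal solution of the backward Kolmogorov equation if the jump rate $q(x,\cdot)$ at each state is locally integrable, and of the forward equation if it is locally bounded. This paper closes the gap between these conditions. Local integrability, which is necessary, suffices for the forward equation in its integral form, and also for its differential form within the class of transition functions. For general solutions of the differential form it does not suffice: a nonexplosive process may have two probability solutions. For a nondecreasing function $w\ge1$, local integrability of $qw(q)$ at each state guarantees minimality if and only if $\int_1^\infty r^{-1}w(r)^{-2}\log r\,dr<\infty$. A necessary and sufficient condition for uniqueness is also given.
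\end{abstract}

\end{frontmatter}

\section{Introduction}\label{S1}

Throughout this paper $(X,\B(X))$ is a standard Borel space and $\R_+:=[0,\infty[$. By a \emph{transition function} we mean a family of subprobability measures $P(u,x;t,\cdot)$ on $X$, where $0\le u<t$ and $x\in X$, that depends measurably on $(u,x,t)$ and obeys the Chapman--Kolmogorov equation
\begin{equation}\label{CK}
P(u,x;s,B)=\int_X P(t,y;s,B)P(u,x;t,dy),\qquad u<t<s.
\end{equation}
It is \emph{regular} when all these measures are probabilities. We always set $P(u,x;u,\cdot):=\delta_x$, the Dirac measure at $x$.

Jump rates are specified by finite measures $q^+(x,t,\cdot)$ on $X$ that depend measurably on $(x,t)\in X\times\R_+$ and satisfy $q^+(x,t,\{x\})=0$. Put $q(x,t):=q^+(x,t,X)$. The signed kernel $q(x,t,B):=q^+(x,t,B)-q(x,t)I\{x\in B\}$ is a (conservative) \emph{$Q$-function}. We write
\[
\Lambda(x;u,t):=\int_u^t q(x,v)\,dv,
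\]
and we call any nondecreasing function $w:\R_+\to[1,\infty[$ a \emph{weight}. Two assumptions are considered. The second one depends on a weight $w$ and implies the first.

\begin{assumption}\label{A1}
$\Lambda(x;0,s)<\infty$ for all $x\in X$ and $s>0$.
\end{assumption}

\begin{assumption}\label{Aw}
There is a locally integrable function $g:\R_+\to\,]0,\infty[$ such that
\[
\int_0^s q(x,t)\,w\big(q(x,t)/g(t)\big)\,dt<\infty\qquad\text{for all } x\in X \text{ and } s>0.
\]
\end{assumption}

The main case of Assumption~\ref{Aw} is $g\equiv1$. Allowing a general $g$ makes the assumption invariant under changes of the time scale.

Feller~\cite{Fel} constructed a transition function $\bar P$ that solves both Kolmogorov equations when the rates are continuous in time. Ye, Guo, and Hern\'andez-Lerma~\cite{YGH} treated measurable rates on countable state spaces. For standard Borel spaces and measurable rates that are bounded at each state, Feinberg, Mandava, and Shiryaev~\cite{FMS} showed that three objects coincide with $\bar P$: the transition function of the process obtained from Jacod's construction~\cite{Jac}, the minimal solution of the backward equation, and the minimal solution of the forward equation. They also showed that a regular $\bar P$ is the only solution of either equation with values in $[0,1]$. In~\cite{FMS2} they proved the first two statements under Assumption~\ref{A1}, and the third one under the stronger condition that each function $q(x,\cdot)$ is locally bounded. The difference between these conditions is pointed out by Feinberg and Shiryaev~\cite[Section~1]{FS}, and local boundedness is the weakest condition for the forward equation on a general state space that we have found in the literature. Reuter~\cite{Reu} characterized uniqueness for homogeneous countable chains, and Zhang~\cite{Zha} gave criteria for the regularity of $\bar P$ in the nonhomogeneous case.

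This paper determines how far local boundedness can be relaxed. The forward equation has a differential form, used in \cite{FMS,FMS2} to define solutions, and an integral form, which goes back to Feller. They are equivalent for locally bounded rates, but it turns out that they are not equivalent in general.

Theorems~\ref{T-int} and \ref{T-tf} state that, under Assumption~\ref{A1} alone, $\bar P$ is the minimal solution of the integral form, and it is minimal among the transition functions that solve the differential form. By Theorem~\ref{T-nec}, this assumption cannot be weakened. For arbitrary solutions of the differential form, the theorem of \cite{FMS,FMS2} is false under Assumption~\ref{A1}. Our main result, Corollary~\ref{C-main}, is that it holds for all $Q$-functions satisfying Assumption~\ref{Aw} \emph{if and only if}
\begin{equation}\label{test}
\int_1^\infty\frac{\log r}{r\,w(r)^2}\,dr<\infty .
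\end{equation}
Thus $q(x,\cdot)\in L^p_{\rm loc}$ with $p>1$ is sufficient, $L\log L$ is not, and $L\log L(\log\log L)^\beta$ is sufficient exactly when $\beta>1/2$. Finally, Theorem~\ref{T-uni} replaces regularity, which is only sufficient for uniqueness, with a necessary and sufficient condition.

The proof that \eqref{test} is sufficient combines the dyadic argument of Rademacher and Menshov with Grothendieck's inequality. Such a combination is known from the study of unconditionally convergent series in $L^1$; see Bennett~\cite{Ben} and \O rno~\cite{Orn}. The proof of necessity uses logarithmic peaks whose derivatives are truncated Hilbert kernels, in the spirit of Menshov's example of a divergent orthogonal series; see~\cite{KS}.

Rates that are not locally bounded occur in simple models. Let the state $y\in\R_+$ be the last renewal epoch of a renewal process with Weibull interarrival times of shape $\beta\in\,]0,1[$. Then $q^+(y,t,\cdot)=\beta(t-y)^{\beta-1}\delta_t$ for $t>y$, and the rate is zero for $t\le y$. Local boundedness fails at every state, so the forward theorem of \cite{FMS2} does not apply. Assumption~\ref{Aw} holds with $g\equiv1$ and $w(r)=1+r^{p-1}$, where $1<p<1/(1-\beta)$, and this weight satisfies \eqref{test}.

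\section{Jump Markov process and backward Kolmogorov equation}\label{S2}

This section recalls the results that we use and shows that Assumption~\ref{A1} is necessary. For any $Q$-function, with the convention $e^{-\infty}=0$, Feller's function is $\bar P:=\sum_{n\ge0}\bar P^{(n)}$, where
\begin{align}
\bar P^{(0)}(u,x;t,B)&:=I\{x\in B\}e^{-\Lambda(x;u,t)},\label{P0}\\
\bar P^{(n)}(u,x;t,B)&:=\int_u^t\!\int_X e^{-\Lambda(x;u,v)}\bar P^{(n-1)}(v,y;t,B)\,q^+(x,v,dy)\,dv,\qquad n\ge1.\label{Pn}
\end{align}
A solution of the backward equation is a non-negative function $P(u,x;t,B)$ that is measurable in $(u,x)$, is absolutely continuous in $u$, tends to $I\{x\in B\}$ as $u\uparrow t$, and satisfies
\begin{equation}\label{BKE}
\frac{\partial}{\partial u}P(u,x;t,B)=q(x,u)P(u,x;t,B)-\int_X P(u,y;t,B)\,q^+(x,u,dy)
\end{equation}
for almost every $u<t$.

\begin{theorem}[{\cite[Section~3, Theorems~1 and~2]{FMS2}}]\label{T-known}
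Let Assumption~\ref{A1} hold. Then $\bar P$ is a transition function, and it is the minimal solution of \eqref{BKE}. It is the transition function of the jump Markov process associated with the multivariate point process $(t_n,x_n)$ that has a given initial distribution and the compensator $\sum_{n\ge0}I\{t_n<t\le t_{n+1}\}q^+(x_n,t,dy)\,dt$. In addition, for $n\ge1$,
\begin{equation}\label{Pn2}
\bar P^{(n)}(u,x;t,B)=\int_u^t\!\int_X\!\int_B e^{-\Lambda(y;v,t)}q^+(z,v,dy)\,\bar P^{(n-1)}(u,x;v,dz)\,dv.
\end{equation}
\end{theorem}

\begin{theorem}\label{T-nec}
Let $q$ be an arbitrary $Q$-function. If $\bar P$ satisfies the boundary conditions
\[
\lim_{t\downarrow u}\bar P(u,x;t,\{x\})=1\quad(u\ge0),\qquad \lim_{u\uparrow t}\bar P(u,x;t,\{x\})=1\quad(t>0)
\]
for all $x\in X$, then Assumption~\ref{A1} holds.
\end{theorem}

\begin{proof}
Fix $x$. If, for some $u$, we have $\Lambda(x;u,t)=\infty$ for all $t>u$, then \eqref{P0} and \eqref{Pn} give $\bar P(u,x;t,X)=0$, which contradicts the first condition. If, for some $t>0$, we have $\Lambda(x;u,t)=\infty$ for all $u<t$, then induction on $n$ gives $\bar P^{(n)}(u,y;t,\{x\})=0$ for all $u<t$ and $y\in X$, which contradicts the second condition. So $q(x,\cdot)$ is integrable in a neighborhood of each point of $\R_+$, and hence on each compact interval.
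\end{proof}

\section{Forward Kolmogorov equation in the integral form}\label{S3}

For $u\ge0$, let $\M_u$ be the family of functions $\mu(t,B)$, $t\ge u$, $B\in\B(X)$, that are finite measures in $B$ and are measurable in $t$. The gain and the loss of $\mu\in\M_u$ are the $[0,\infty]$-valued measures
\[
G^+_\mu(t,B):=\int_X q^+(y,t,B)\,\mu(t,dy),\qquad G^-_\mu(t,B):=\int_B q(y,t)\,\mu(t,dy).
\]
The differential and integral forms of the forward equation are
\begin{align}
\frac{\partial}{\partial t}\mu(t,B)&=G^+_\mu(t,B)-G^-_\mu(t,B),\label{FD}\\
\mu(t,B)&=\mu(u,B)+\int_u^tG^+_\mu(v,B)\,dv-\int_u^tG^-_\mu(v,B)\,dv.\label{FI}
\end{align}
Even for $\bar P$, both terms in \eqref{FD} can be infinite for some sets $B$; see~\cite[Section~4]{FMS2}. So the equation has to be restricted to a class of test sets. The following definition allows any exhausting class.

\begin{definition}\label{D-sol}
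A function $\mu\in\M_u$ is a \emph{differential solution} if for each $s>u$ there are Borel sets $C_n\uparrow X$ with the following property: for every $n$ and every Borel set $B\subseteq C_n$, the function $\mu(\cdot,B)$ is absolutely continuous on $[u,s]$, and \eqref{FD} holds with finite terms for almost every $t\in[u,s]$. It is an \emph{integral solution} if the sets $C_n$ can be chosen so that \eqref{FI} holds with finite terms for all such $B$ and all $t\in[u,s]$. A function $P(u,x;t,B)$ is a differential (integral) solution if $P(u,x;\cdot,\cdot)\in\M_u$ is one for all $u$ and $x$.
\end{definition}

Every integral solution is a differential solution. A differential solution is an integral solution if and only if, for each $s>u$, the sets $C_n$ can be chosen so that
\begin{equation}\label{loss}
\int_u^sG^-_\mu(t,C_n)\,dt<\infty,\qquad n=1,2,\ldots,
\end{equation}
because then \eqref{FD} shows that the gain is integrable too.

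Call $B\in\B(X)$ \emph{$(q,s)$-integrable} if $\sup_{y\in B}\Lambda(y;0,s)<\infty$. Under Assumption~\ref{A1}, the $(q,s)$-integrable sets $\{y:\Lambda(y;0,s)\le n\}$ increase to $X$. The next lemma extends \cite[Theorem~4 and Lemma~3]{FMS2}, where the rates are locally bounded and \eqref{loss} is automatic.

\begin{lemma}\label{L-eq}
Under Assumption~\ref{A1}, the following statements are equivalent for $\mu\in\M_u$:
\begin{itemize}
\item[(a)] $\mu$ is an integral solution;
\item[(b)] for all $t\ge u$ and $B\in\B(X)$,
\begin{equation}\label{mild}
\mu(t,B)=\int_Be^{-\Lambda(y;u,t)}\mu(u,dy)+\int_u^t\!\int_Be^{-\Lambda(y;v,t)}G^+_\mu(v,dy)\,dv;
\end{equation}
\item[(c)] \eqref{FI} holds with finite terms whenever $u\le t\le s$ and $B$ is $(q,s)$-integrable.
\end{itemize}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Fix $s>u$, $t\in[u,s]$, and a Borel set $B\subseteq C_n$. The measures $N^\pm(dv,dy):=G^\pm_\mu(v,dy)\,dv$ are finite on $[u,t]\times B$. Let $N:=N^+-N^-$ and $f(v,y):=e^{-\Lambda(y;v,t)}$. Then $1-f(v,y)=\int_v^tq(y,r)f(r,y)\,dr\le1$, and
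\begin{align*}
\mu(t,B)&-\int_Bf(u,y)\mu(u,dy)-\int_{[u,t]\times B}f\,dN\\
&=\int_B(1-f(u,y))\mu(u,dy)+\int_{[u,t]\times B}(1-f)\,dN\\
&=\int_u^t\!\int_Bq(y,r)f(r,y)\big[\mu(u,dy)+N([u,r]\times dy)\big]dr=\int_{[u,t]\times B}f\,dN^-.
\end{align*}
Here the first equality is \eqref{FI}, the second is Fubini's theorem, and the third holds because, by \eqref{FI}, the measure in brackets is $\mu(r,dy)$. Cancelling the integrals with respect to $N^-$ gives \eqref{mild} for $B\subseteq C_n$. Monotone convergence extends it to all $B$.

(b)$\Rightarrow$(c). Let $K:=\sup_{y\in B}\Lambda(y;0,s)<\infty$. Formula \eqref{mild} at time $s$ yields
\[
\mu(u,B)+\int_u^sG^+_\mu(v,B)\,dv\le e^K\mu(s,B)<\infty .
\]
Substituting \eqref{mild} into the definition of $G_\mu^-$ and using Tonelli's theorem, we get
\[
\int_u^tG^-_\mu(r,B)\,dr=\int_B\big(1-e^{-\Lambda(y;u,t)}\big)\mu(u,dy)+\int_u^t\!\int_B\big(1-e^{-\Lambda(y;v,t)}\big)G^+_\mu(v,dy)\,dv<\infty .
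\]
The sum of this equality and \eqref{mild} is \eqref{FI}.

(c)$\Rightarrow$(a). Take $C_n:=\{y:\Lambda(y;0,s)\le n\}$.
\end{proof}

\begin{theorem}\label{T-int}
Let Assumption~\ref{A1} hold. For each $u\ge0$ and each finite measure $\gamma$ on $X$, the function
\[
\bar\mu(t,B):=\int_X\bar P(u,x;t,B)\,\gamma(dx)
\]
is the minimal integral solution in $\M_u$ with the initial measure $\gamma$. In particular, $\bar P$ is the minimal integral solution, and it satisfies \eqref{FI} on $[u,s]$ for all $(q,s)$-integrable sets. If $\bar P$ is regular, then it is the only integral solution with values in $[0,1]$.
\end{theorem}

\begin{proof}
Let $\mu^{(n)}(t,B):=\int_X\bar P^{(n)}(u,x;t,B)\gamma(dx)$, and denote the last term of \eqref{mild} by $(\mathcal K\mu)(t,B)$. For the initial measure $\gamma$, equation \eqref{mild} reads $\mu=\mu^{(0)}+\mathcal K\mu$. By \eqref{Pn2}, $\mu^{(n)}=\mathcal K\mu^{(n-1)}$. The operator $\mathcal K$ is monotone and countably additive. Hence $\bar\mu=\sum_n\mu^{(n)}$ solves \eqref{mild}, and by induction every solution of \eqref{mild} with the initial measure $\gamma$ dominates all partial sums of this series. Lemma~\ref{L-eq} gives the first two statements. The last one holds because a subprobability measure that dominates a probability measure is equal to it.
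\end{proof}

\section{Forward Kolmogorov equation in the differential form}\label{S4}

In view of Theorem~\ref{T-int}, a differential solution dominates $\bar P$ as soon as it satisfies \eqref{loss}. This section gives two conditions for \eqref{loss}. The first one concerns the solution, and the second one concerns the rates.

\begin{theorem}\label{T-tf}
Under Assumption~\ref{A1}, every transition function that is a differential solution is an integral solution. Therefore $\bar P$ is minimal among such transition functions and, if it is regular, it is the only one.
\end{theorem}

\begin{proof}
Let $P$ be such a transition function, and let $0\le t<s$ and $y\in X$. The singleton $\{y\}$ is a test set. So $h(v):=P(t,y;v,\{y\})$ is absolutely continuous on $[t,s]$, $h(t)=1$, and $h'(v)\ge-q(y,v)h(v)$ almost everywhere. Thus $P(t,y;s,\{y\})\ge e^{-\Lambda(y;t,s)}$.

Now fix $u<s$ and $x$, and put $\mu:=P(u,x;\cdot,\cdot)$. Replace the sets $C_n$ from Definition~\ref{D-sol} with $C_n\cap\{y:\Lambda(y;0,s)\le n\}$. By \eqref{CK}, $\mu(s,B)\ge e^{-n}\mu(t,B)$ for all Borel $B\subseteq C_n$ and $t\in\,]u,s[$. Therefore
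\[
\int_u^sG^-_\mu(t,C_n)\,dt\le e^n\int_{C_n}\Lambda(y;u,s)\,\mu(s,dy)\le ne^n,
\]
which is \eqref{loss}. The remaining statements follow from Theorem~\ref{T-int}.
\end{proof}

The next lemma uses two classical results. The first is Nikodym's boundedness theorem \cite[Theorem~I.3.1]{DU}: if a family of finite signed measures on a $\sigma$-field is bounded on each set, then it is bounded in total variation. The second is Grothendieck's inequality in Krivine's form \cite[Theorem~1.f.14]{LT}: there is an absolute constant $K_G$ such that, for each linear operator $T:\ell_\infty^m\to L^1(\lambda)$ and each finite family of vectors $v_i\in\ell^m_\infty$,
\begin{equation}\label{GI}
\Big\|\Big(\sum_i|Tv_i|^2\Big)^{1/2}\Big\|_{L^1(\lambda)}\le K_G\|T\|\,\Big\|\Big(\sum_i|v_i|^2\Big)^{1/2}\Big\|_\infty .
\end{equation}

\begin{lemma}\label{L-chain}
Let a weight $w$ satisfy \eqref{test}. Let $\mu\in\M_u$, $s>u$, $C\in\B(X)$, and let $g:[u,s]\to\,]0,\infty[$ be integrable. Suppose that $\mu(\cdot,B)$ is continuous and of bounded variation on $[u,s]$ for each Borel set $B\subseteq C$, and that
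\[
K:=\sup_{y\in C}\int_u^sq(y,t)\,w\big(q(y,t)/g(t)\big)\,dt<\infty .
\]
Then $\int_u^sG^-_\mu(t,C)\,dt<\infty$.
\end{lemma}

\begin{proof}
All measures in this proof are restricted to $C$.

\emph{Step 1: square functions.} Consider the signed measures $\sum_i\pm\big(\mu(r_i,\cdot)-\mu(r_{i-1},\cdot)\big)$, for all finite partitions $(r_i)$ of $[u,s]$ and all choices of signs. Their values at a set $B$ are bounded by the variation of $\mu(\cdot,B)$. By Nikodym's theorem, their total variations are bounded by some $M<\infty$.

Let $\Gamma:=\int_u^sg(t)\,dt$. For $j\ge0$ and $0\le k\le2^j$, define $r_{j,k}\in[u,s]$ by $\int_u^{r_{j,k}}g(t)\,dt=k2^{-j}\Gamma$. Choose a finite measure $\lambda$ with respect to which each of the countably many measures $\mu(r,\cdot)$, $r\in\{r_{j,k}\}$, has a finite non-negative density $p_r$. For $1\le k\le 2^j$ put
\[
I_{j,k}:=[r_{j,k-1},r_{j,k}[,\qquad d_{j,k}:=p_{r_{j,k}}-p_{r_{j,k-1}},\qquad S_j:=\Big(\sum_{k=1}^{2^j}d_{j,k}^2\Big)^{1/2}.
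\]
We claim that, for every real sequence $(\alpha_j)_{j\ge1}$,
\begin{equation}\label{square}
\int_C\Big(\sum_{j\ge1}\alpha_j^2S_j^2\Big)^{1/2}d\lambda\le K_GM\Big(\sum_{j\ge1}\alpha_j^2\Big)^{1/2}.
\end{equation}
To see this, fix $J$ and let $T:\ell_\infty^{2^J}\to L^1(\lambda)$ map the $l$th unit vector to $d_{J,l}$. The unit ball of $\ell_\infty^{2^J}$ is the convex hull of the sign vectors, so $\|T\|\le M$. For $1\le j\le J$, let $v_{j,k}$ be $\alpha_j$ times the indicator of $\{l:I_{J,l}\subseteq I_{j,k}\}$. Then $Tv_{j,k}=\alpha_jd_{j,k}$, and each coordinate of $\sum_{j,k}v_{j,k}^2$ equals $\sum_{j\le J}\alpha_j^2$. Applying \eqref{GI} and letting $J\to\infty$ proves \eqref{square}. In particular, $\int_CS_j\,d\lambda\le K_GM$ for each $j\ge1$.

\emph{Step 2: choice of $\alpha_j$.} Let $W_i:=w(2^{i/4})$, $i\ge1$. The substitution $r=2^{z/4}$ in \eqref{test} and the monotonicity of $w$ show that $\sum_iiW_i^{-2}<\infty$. Define $\alpha_j>0$ by $\alpha_j^2:=\sum_{i\ge j/2}W_i^{-2}$. Then $\sum_j\alpha_j^2=2\sum_iiW_i^{-2}<\infty$. By \eqref{square}, the function $S:=(\sum_j\alpha_j^2S_j^2)^{1/2}$ is $\lambda$-integrable. For $j\le m$ we have
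\[
\alpha_j^2\ge\sum_{m/2\le i\le m}W_i^{-2}\ge\frac{m}{2W_m^2}.
\]
The Cauchy--Schwarz inequality therefore gives $\sum_{j=1}^mS_j\le\sqrt2\,W_mS$. Since $w$ is nondecreasing,
\begin{equation}\label{partial}
\sum_{j\ge1}S_j(y)I\{2^{j/4}<r\}\le\sqrt2\,w(r)S(y),\qquad r\ge0,\ y\in C.
\end{equation}

\emph{Step 3: chaining.} For $t\in I_{j,k}$ let $\tau_j(t):=r_{j,k-1}$. For $j\ge1$ and $t\in I_{j,k}$, the difference $p_{\tau_j(t)}-p_{\tau_{j-1}(t)}$ is $0$ if $k$ is odd and is $d_{j,k-1}$ if $k$ is even. Also,
\[
\int_{I_{j,k}}q(y,t)\,dt\le2^{-3j/4}\Gamma+\int_{I_{j,k}}q(y,t)I\{2^{j/4}<q(y,t)/g(t)\}\,dt .
\]
Hence, for all $J\ge1$ and $y\in C$,
\begin{align*}
\int_u^sq(y,t)p_{\tau_J(t)}(y)\,dt&\le Kp_u(y)+\sum_{j=1}^J\sum_{k\text{ even}}|d_{j,k-1}(y)|\int_{I_{j,k}}q(y,t)\,dt\\
&\le Kp_u(y)+\sum_{j\ge1}S_j(y)\Big(2^{-j/4}\Gamma+\int_u^sq(y,t)I\{2^{j/4}<q(y,t)/g(t)\}\,dt\Big)\\
&\le Kp_u(y)+\Gamma\sum_{j\ge1}2^{-j/4}S_j(y)+\sqrt2\,KS(y).
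\end{align*}
The first inequality holds because $\tau_0\equiv u$ and $w\ge1$. The second one uses $\sum_k|d_{j,k}|\le2^{j/2}S_j$ and $|d_{j,k}|\le S_j$. The third one follows from \eqref{partial}. The last expression does not depend on $J$ and is $\lambda$-integrable. Thus
\begin{equation}\label{supJ}
\sup_J\int_u^s\!\int_Cq(y,t)\,\mu(\tau_J(t),dy)\,dt<\infty .
\end{equation}

\emph{Step 4: passage to the limit.} Since $g>0$, we have $\tau_J(t)\to t$ for each $t\in[u,s[$. So $\mu(\tau_J(t),B)\to\mu(t,B)$ for all Borel $B\subseteq C$. Approximating $q(\cdot,t)$ from below by simple functions, we obtain
\[
G^-_\mu(t,C)\le\liminf_{J\to\infty}\int_Cq(y,t)\,\mu(\tau_J(t),dy).
\]
Fatou's lemma and \eqref{supJ} complete the proof.
\end{proof}

\begin{theorem}\label{T-suf}
Let Assumption~\ref{Aw} hold with a weight satisfying \eqref{test}. Then every differential solution is an integral solution. Therefore $\bar P$ is the minimal differential solution and, if it is regular, it is the only differential solution with values in $[0,1]$.
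\end{theorem}

\begin{proof}
Let $\mu\in\M_u$ be a differential solution and $s>u$. Intersect each set $C_n$ from Definition~\ref{D-sol} with the Borel set of those $y$ for which $\int_0^sq(y,t)w(q(y,t)/g(t))\,dt\le n$. The new sets still increase to $X$, and by Lemma~\ref{L-chain} they satisfy \eqref{loss}. Theorem~\ref{T-int} gives the remaining statements.
\end{proof}

\begin{remark}
Assumption~\ref{Aw} holds for every weight if $q(x,\cdot)/g$ is essentially bounded on compact intervals for each $x$. With $g\equiv1$, this covers locally bounded rates. In that case the sets on which $q$ is bounded up to time $s$ contain an exhausting sequence \cite[Lemma~1]{FMS2}, and they are $(q,s)$-integrable. So, by Theorem~\ref{T-suf} and Lemma~\ref{L-eq}, Definition~\ref{D-sol} describes the same solutions as \cite{FMS2}, and Theorem~\ref{T-suf} contains \cite[Theorem~3]{FMS2}. It also covers every countable space $X=\{x_1,x_2,\ldots\}$ under Assumption~\ref{A1}. There one can take $g(t):=1+\sum_n2^{-n}q(x_n,t)/(1+\Lambda(x_n;0,n))$, redefined on the null set where the series diverges.
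\end{remark}

\section{Necessity of the integral test}\label{S5}

This section shows that Theorem~\ref{T-suf} fails for every weight that violates \eqref{test}. We first construct a cyclic sequence of functions whose high peaks visit every point, although the integrals of these functions over any fixed set have small variation.

\begin{lemma}\label{L-block}
Let $w$ be a weight for which the integral in \eqref{test} diverges, and let $0<\varepsilon\le1\le R$. Then there exist a standard Borel probability space $(Y,\rho)$, a Borel partition $A_1,\ldots,A_N$ of $Y$, positive numbers $\ell_1,\ldots,\ell_N$ with sum $1$, and bounded non-negative Borel functions $F_0,F_1,\ldots,F_N$ on $Y$ with $F_N=F_0$ such that:
\begin{itemize}
\item[(a)] $\int F_i\,d\rho$ does not depend on $i$ and is at most $\varepsilon$;
\item[(b)] $F_i\ge w(R/\ell_i)/\varepsilon$ on $A_i$, for $i=1,\ldots,N$;
\item[(c)] $\sum_{i=1}^N\big|\int f\,(F_i-F_{i-1})\,d\rho\big|\le\varepsilon\sup|f|$ for each bounded Borel function $f$ on $Y$.
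\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathbb T:=\R/\mathbb Z$, and let $\|z\|$ be the distance from $z\in\mathbb T$ to $0$. For $k\ge1$ put
\[
m_k:=2^{2^k+1},\qquad \phi_k(z):=\sum_{2^{k-1}<j\le2^k}\max\{1-2^j\|z\|,0\}.
\]
The functions $\phi_k$ are even and Lipschitz, and
\begin{equation}\label{peak}
\int_{\mathbb T}\phi_k(z)\,dz\le\frac12,\qquad\qquad \phi_k(z)\ge2^{k-2}\quad\text{if }\|z\|\le1/m_k.
\end{equation}
For $n\ne0$, the $n$th Fourier coefficient of the $j$th summand is $2^{-j}\xi_j^{-2}\sin^2\xi_j$, where $\xi_j:=\pi|n|2^{-j}$. Therefore
\begin{equation}\label{mult}
\sum_{k\ge1}2\pi|n|\,|\hat\phi_k(n)|\le2\sum_j\min\{\xi_j,\xi_j^{-1}\}\le8 .
\end{equation}

Let $r_k:=Rm_k^2$ and $a_k:=2^{2-k}w(r_k)/\varepsilon$. Since $\log r_{k+1}=O(2^k)$,
\[
\int_{r_k}^{r_{k+1}}\frac{\log r}{r\,w(r)^2}\,dr\le\frac{(\log r_{k+1})^2}{2w(r_k)^2}=O(a_k^{-2}).
\]
Hence $\sum_ka_k^{-2}=\infty$, and we can fix $K$ such that $\sigma:=(\sum_{k\le K}a_k^{-2})^{-1/2}\le\varepsilon/8$. The numbers $c_k:=\sigma^2a_k^{-2}$, $k\le K$, satisfy
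\begin{equation}\label{ck}
\sum_{k\le K}c_k=1,\qquad\sum_{k\le K}c_k^2a_k^2=\sigma^2,\qquad \sum_{k\le K}c_ka_k\int_{\mathbb T}\phi_k(z)\,dz\le\sigma .
\end{equation}
The last inequality holds because $c_ka_k\le\sigma$ and $\sum_k\int\phi_k=\sum_{j\ge2}2^{-j}\le1$.

Let $Y:=\{1,\ldots,K\}\times\mathbb T$, and let $\rho$ be $c_k$ times the Lebesgue measure on $\{k\}\times\mathbb T$. For $\theta\in[0,1]$ define $\Phi_\theta(k,z):=a_k\phi_k(z-\theta)$. List the pairs $(k,l)$, where $1\le k\le K$ and $1\le l\le m_k$, as $(k_i,l_i)$, $i=1,\ldots,N$, so that the numbers $\theta_i:=l_i/m_{k_i}$ are nondecreasing. Then $\theta_N=1$. Put $\theta_0:=0$ and
\[
F_i:=\Phi_{\theta_i},\qquad A_i:=\{k_i\}\times\,]\theta_i-1/m_{k_i},\theta_i],\qquad \ell_i:=m_{k_i}^{-2}\Big/\sum_{k\le K}m_k^{-1}.
\]
The sets $A_i$ form a partition of $Y$, $\sum_i\ell_i=1$, and $F_N=F_0$.

Statement (a) follows from translation invariance and \eqref{ck}. By \eqref{peak}, $F_i\ge w(r_{k_i})/\varepsilon$ on $A_i$. Since $\sum_km_k^{-1}<1$, we have $R/\ell_i\le r_{k_i}$, and (b) follows.

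To prove (c), let $|f|\le1$ and $f_k:=f(k,\cdot)$. The function
\[
H(\theta):=\int f\Phi_\theta\,d\rho=\sum_{k\le K}c_ka_k(f_k*\phi_k)(\theta)
\]
is Lipschitz on $\mathbb T$, and
\[
\int_0^1|H'(\theta)|^2d\theta=\sum_{n\in\mathbb Z}\Big|\sum_{k\le K}c_ka_k\hat f_k(n)\,2\pi n\hat\phi_k(n)\Big|^2\le64\sum_{k\le K}c_k^2a_k^2\sum_{n\in\mathbb Z}|\hat f_k(n)|^2\le64\sigma^2 .
\]
The equality is Parseval's identity. The first inequality follows from the Cauchy--Schwarz inequality and \eqref{mult}, and the second one from \eqref{ck}. Thus $\sum_i|H(\theta_i)-H(\theta_{i-1})|\le8\sigma\le\varepsilon$.
\end{proof}

The solution constructed next has a density $p=\sum_{n\ge0}p_n$. The term $p_0$ carries mass out of a set $E$, and the other terms have small integrals. Each $p_n$ changes at a state $y$ only while $p_{n+1}$ has a peak at $y$. Since the loss at $y$ is the jump rate times $p$, a small rate is enough to account for this change.

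\begin{theorem}\label{T-cex}
Let $w$ be a weight for which the integral in \eqref{test} diverges. Then there exist a standard Borel space $X$, a state $o\in X$, a $Q$-function $q$, and a function $\mu\in\M_0$ such that:
\begin{itemize}
\item[(i)] $\sup_{x\in X}\int_0^\infty q(x,t)w(q(x,t))\,dt<\infty$, and $\bar P$ is regular;
\item[(ii)] $\mu(0,\cdot)=\delta_o$ and $\mu(t,X)=1$ for all $t$; for \emph{every} $B\in\B(X)$, the function $\mu(\cdot,B)$ is absolutely continuous, and \eqref{FD} holds with finite terms for almost every $t$;
\item[(iii)] $\mu(2,E)<\bar P(0,o;2,E)$ for some $E\in\B(X)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: levels.} For each $n\ge0$ we define a probability space $(Y_n,\rho_n)$, functions $F_{n,0},\ldots,F_{n,N_n}$ on it, and a family $\J_n$ of $L_n$ disjoint intervals of a common length $\Delta_n$. Each $J\in\J_n$ has a type $i(J)\in\{1,\ldots,N_n\}$. All intervals are closed on the left and open on the right.

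At level $0$, let $\rho_0$ be the uniform distribution on $Y_0:=\{0,1\}$. Let $N_0:=1$, and let $F_{0,0}$ and $F_{0,1}$ be the indicators of $\{0\}$ and $\{1\}$. The family $\J_0$ consists of the interval $[1,2[$, which has type $1$.

Given level $n$, let $V_n\ge1$ be a common upper bound for the functions $F_{n,i}$. Apply Lemma~\ref{L-block} with
\begin{equation}\label{param}
\varepsilon_{n+1}:=\frac{2^{-n-3}}{L_nV_n},\qquad R_{n+1}:=\frac{2V_n}{\Delta_n}.
\end{equation}
This yields $Y_{n+1}$, $\rho_{n+1}$, $N_{n+1}$, $A_{n+1,i}$, $\ell_{n+1,i}$, and $F_{n+1,i}$. Split each $J\in\J_n$, from left to right, into intervals
\[
J_1,\ I_1(J),\ J_2,\ I_2(J),\ \ldots,\ J_{N_{n+1}},\ I_{N_{n+1}}(J)
\]
of lengths $|J_i|=\Delta_n/(2N_{n+1})$ and $|I_i(J)|=\ell_{n+1,i}\Delta_n/2$. The intervals $J_i$ obtained from all $J\in\J_n$ form $\J_{n+1}$, and $J_i$ has type $i$.

Two properties of this construction are used below. First, read from left to right, the types in $\J_{n+1}$ run through $1,\ldots,N_{n+1}$ exactly $L_n$ times. Second, the intervals $I_i(J)$, taken over all $n$, $J\in\J_n$, and $i$, are pairwise disjoint.

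\emph{Step 2: densities.} Let $Z:=\prod_{n\ge0}Y_n$ and $\lambda:=\bigotimes_{n\ge0}\rho_n$, and write $y=(y_0,y_1,\ldots)$ for points of $Z$. For $J\in\J_n$ put $D_J:=F_{n,i(J)}-F_{n,i(J)-1}$. For $t\in[1,2]$ define
\begin{align*}
h_n(t,y)&:=\sum_{J\in\J_n}\sum_{i=1}^{N_{n+1}}\frac{I\{t\in I_i(J)\}}{|I_i(J)|}\,I\{y_{n+1}\in A_{n+1,i}\}\,D_J(y_n),\\
p_n(t,y)&:=F_{n,0}(y_n)+\int_1^th_n(v,y)\,dv .
\end{align*}
Let $h:=\sum_nh_n$ and $p:=\sum_np_n$. For each $t$, at most one of the functions $h_n(t,\cdot)$ is not identically zero. So $h(t,\cdot)$ is bounded.

For each $y$, exactly one index $i$ satisfies $y_{n+1}\in A_{n+1,i}$. Therefore, as $t$ crosses $J\in\J_n$, the function $p_n(t,y)$ changes monotonically by $D_J(y_n)$, and it is constant between the intervals of $\J_n$. The types are cyclic, and $F_{n,N_n}=F_{n,0}$ for $n\ge1$. Hence, on $J$, the function $p_n(\cdot,y)$ moves from $F_{n,i(J)-1}(y_n)$ to $F_{n,i(J)}(y_n)$. In particular, $p_n\ge0$, and $p_{n+1}(t,y)=F_{n+1,i}(y_{n+1})$ for $t\in I_i(J)$, $J\in\J_n$. By Lemma~\ref{L-block}(b),
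\begin{equation}\label{plarge}
p(t,y)\ge\frac{w(R_{n+1}/\ell_{n+1,i})}{\varepsilon_{n+1}}\ge1\qquad\text{if } J\in\J_n,\ t\in I_i(J),\ y_{n+1}\in A_{n+1,i}.
\end{equation}

Since $\int D_J\,d\rho_n=0$ and $\lambda$ is a product measure, $\int h_n(t,y)\lambda(dy)=0$ for all $n$ and $t$. So $\int p_n(t,y)\lambda(dy)$ does not depend on $t$. It equals $1/2$ for $n=0$ and is at most $\varepsilon_n$ for $n\ge1$. By \eqref{param}, $\sum_{n\ge1}\varepsilon_n\le1/4$. Thus $m:=\int p(t,y)\lambda(dy)$ is a constant in $[1/2,3/4]$. For $E:=\{y\in Z:y_0=0\}$ we have $p_0(1,\cdot)=1$ and $p_0(2,\cdot)=0$ on $E$, and so
\begin{equation}\label{massE}
\int_Ep(1,y)\lambda(dy)\ge\frac12,\qquad\int_Ep(2,y)\lambda(dy)\le\frac14 .
\end{equation}

\emph{Step 3: absolute continuity.} Fix $B\in\B(Z)$ and $n\ge1$. Let $f_i(y_n)$ be the integral of $I\{y\in B,\ y_{n+1}\in A_{n+1,i}\}$ over all coordinates except $y_n$. Then $0\le f_i\le\rho_{n+1}(A_{n+1,i})$, and
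\[
\int_1^2\Big|\int_Bh_n(t,y)\lambda(dy)\Big|dt=\sum_{i=1}^{N_{n+1}}\sum_{J\in\J_n}\Big|\int f_iD_J\,d\rho_n\Big|\le\sum_{i=1}^{N_{n+1}}\rho_{n+1}(A_{n+1,i})L_{n-1}\varepsilon_n\le2^{-n-2}.
\]
The first inequality is Lemma~\ref{L-block}(c), applied to each of the $L_{n-1}$ cycles of types, and the second one follows from \eqref{param}. Also, $h_0$ is bounded. Hence $t\mapsto\int_Bh(t,y)\lambda(dy)$ is integrable, and summation over $n$ gives
\begin{equation}\label{pAC}
\int_Bp(t,y)\lambda(dy)=\int_Bp(1,y)\lambda(dy)+\int_1^t\Big(\int_Bh(v,y)\lambda(dy)\Big)dv,\qquad t\in[1,2].
\end{equation}

\emph{Step 4: the $Q$-function.} Let $X:=Z\cup\{o\}$, where $o\notin Z$. Let $h^\pm$ be the positive and negative parts of $h$, and put
\[
\kappa(t):=\int h^+(t,y)\lambda(dy)=\int h^-(t,y)\lambda(dy)<\infty .
\]
For $B\in\B(Z)$ define
\begin{align*}
q^+(o,t,B)&:=\frac1m\int_Bp(1,z)\lambda(dz), &&t\in[0,1[,\\
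q^+(y,t,B)&:=\frac{h^-(t,y)}{p(t,y)\kappa(t)}\int_Bh^+(t,z)\lambda(dz), &&t\in[1,2[,\ h^-(t,y)>0,\ \kappa(t)>0,
\end{align*}
where $1/\infty=0$. All other rates, including the rates of jumps to $o$, are zero. By \eqref{plarge}, $p(t,y)\ge1$ whenever $h^-(t,y)>0$, and in this case $h^+(t,y)=0$. So these formulae define a $Q$-function.

Fix $y\in Z$ and $J\in\J_n$, and let $i$ be the index with $y_{n+1}\in A_{n+1,i}$. Within $J$, the function $h_n(\cdot,y)$ vanishes outside $I_i(J)$. On $I_i(J)$,
\[
|h(t,y)|\le\frac{V_n}{|I_i(J)|}=\frac{R_{n+1}}{\ell_{n+1,i}}.
\]
By \eqref{plarge}, for $t\in I_i(J)$,
\[
q(y,t)\le\frac{R_{n+1}}{\ell_{n+1,i}}\qquad\text{and}\qquad q(y,t)\le\frac{V_n\varepsilon_{n+1}}{|I_i(J)|\,w(R_{n+1}/\ell_{n+1,i})}.
\]
Thus the integral of $q(y,t)w(q(y,t))$ over $I_i(J)$ is at most $V_n\varepsilon_{n+1}$. Summing over $J$ and $n$, we get
\begin{equation}\label{cost}
\int_0^\infty q(y,t)w(q(y,t))\,dt\le\sum_{n\ge0}L_nV_n\varepsilon_{n+1}=\frac14,\qquad y\in Z.
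\end{equation}
For the state $o$ this integral equals $w(1)$. In particular, $X$ is $(q,s)$-integrable for all $s$. By Theorem~\ref{T-int}, $\bar P$ satisfies \eqref{FI} for all Borel sets. The gain and the loss coincide for $B=X$, so $\bar P$ is regular. This proves (i).

\emph{Step 5: the second solution.} For $t\in[0,1]$ let
\[
\mu(t,dy):=\bar P(0,o;t,dy)=e^{-t}\delta_o(dy)+(1-e^{-t})m^{-1}p(1,y)\lambda(dy).
\]
With $c:=(1-e^{-1})/m$, let
\[
\mu(t,dy):=e^{-1}\delta_o(dy)+c\,p(\min\{t,2\},y)\lambda(dy),\qquad t\ge1 .
\]
These are probability measures. Statement (ii) holds on $[0,1]$ by Step~4, and it is trivial on $[2,\infty[$. For $t\in[1,2[$, the function $p(t,\cdot)$ is finite $\lambda$-almost everywhere, and the definition of $q$ gives
\[
G^\pm_\mu(t,B)=c\int_{B\cap Z}h^\pm(t,y)\lambda(dy)<\infty .
\]
Together with \eqref{pAC}, this proves (ii).

Finally, \eqref{P0} and \eqref{cost} imply that $\bar P(1,y;2,E)\ge e^{-1/4}>1/2$ for $y\in E$. By \eqref{CK} and \eqref{massE},
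\[
\bar P(0,o;2,E)\ge e^{-1/4}\mu(1,E)>c/4\ge\mu(2,E),
\]
which is (iii).
\end{proof}

\begin{corollary}\label{C-main}
The following statements are equivalent for a weight $w$:
\begin{itemize}
\item[(a)] condition \eqref{test} holds;
\item[(b)] for every standard Borel space and every $Q$-function satisfying Assumption~\ref{Aw}, $\bar P$ is the minimal differential solution of the forward equation;
\item[(c)] for every standard Borel space and every $Q$-function that satisfies Assumption~\ref{Aw} and has a regular $\bar P$, the function $\bar P$ is the only differential solution with values in $[0,1]$.
\end{itemize}
The equivalence remains true if Assumption~\ref{Aw} is restricted to $g\equiv1$.
\end{corollary}

\begin{proof}
Theorem~\ref{T-suf} gives (a)$\Rightarrow$(b). As in the proof of Theorem~\ref{T-int}, (b) implies (c). Suppose that (a) fails, and take $q$ and $\mu$ from Theorem~\ref{T-cex}. This $Q$-function satisfies Assumption~\ref{Aw} with $g\equiv1$. Replacing $\bar P(0,o;\cdot,\cdot)$ with $\mu$, and leaving $\bar P$ unchanged for all other $(u,x)$, produces a second differential solution with values in $[0,1]$. So (c) fails.
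\end{proof}

\begin{remark}
The threshold \eqref{test} does not depend on the choice of test sets. Theorem~\ref{T-suf} allows any exhausting sequence, while the solution in Theorem~\ref{T-cex} satisfies \eqref{FD} for all Borel sets. The case $w\equiv1$ of Theorem~\ref{T-cex} shows that \cite[Theorem~3]{FMS2} cannot be extended to Assumption~\ref{A1} by enlarging the class of test sets, even if $\Lambda(x;0,\infty)$ is bounded on $X$. Corollary~\ref{C-main} is a statement about classes of $Q$-functions; it does not claim that minimality fails for each individual $Q$-function outside these classes.
\end{remark}

\section{Uniqueness of solutions}\label{S6}

Regularity of $\bar P$ is sufficient for uniqueness. For the forward equation, the exact condition is that no mass is lost up to a time from which mass can enter the state space.

\begin{definition}
A number $a\ge0$ is an \emph{entrance time} if there is a nonzero integral solution $\eta\in\M_a$ with values in $[0,1]$ and with $\eta(a,X)=0$.
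\end{definition}

\begin{theorem}\label{T-uni}
Let Assumption~\ref{A1} hold, and fix $u\ge0$ and $x\in X$. The function $\bar P(u,x;\cdot,\cdot)$ is the only integral solution in $\M_u$ with values in $[0,1]$ and with the initial measure $\delta_x$ if and only if
\begin{equation}\label{crit}
\bar P(u,x;a,X)=1\qquad\text{for every entrance time } a>u.
\end{equation}
Under the assumptions of Theorem~\ref{T-suf}, the same is true for differential solutions.
\end{theorem}

\begin{proof}
Let $\bar\mu:=\bar P(u,x;\cdot,\cdot)$ and $d(t):=1-\bar\mu(t,X)$. By \eqref{CK} and \eqref{P0},
\[
\int_Xe^{-\Lambda(y;a,t)}\bar\mu(a,dy)\le\bar\mu(t,X)\le\bar\mu(a,X),\qquad u\le a<t.
\]
So $d$ is nondecreasing and right-continuous, and $d(u)=0$. By Lemma~\ref{L-eq}(c), the class of integral solutions is closed under positive linear combinations, non-negative differences, and restriction to a later initial time. Also, a solution with zero initial measure can be extended by zero to earlier times.

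Suppose that $d(a)>0$ for an entrance time $a>u$. Extend the corresponding solution $\eta$ by zero to $[u,a]$. Then $\bar\mu+d(a)\eta$ is an integral solution that differs from $\bar\mu$. Its mass is at most $1$ for $t\le a$, and at most $1-d(t)+d(a)\le1$ for $t\ge a$. So uniqueness fails.

Conversely, let $\mu\ne\bar\mu$ be an integral solution with values in $[0,1]$ and with the initial measure $\delta_x$. By Theorem~\ref{T-int}, $\zeta:=\mu-\bar\mu$ is a nonzero integral solution, and $\zeta(t,X)\le d(t)$. Choose $b$ with $c:=\zeta(b,X)/2>0$, and let $a:=\inf\{t\ge u:d(t)\ge c\}$. Then $a\le b$, and $d(a)\ge c$ by right-continuity. In particular, $a>u$.

For $t\in[u,a[$ we have $\zeta(t,X)<c$. Since $\zeta(\cdot,B)$ is continuous on $[u,b]$ for each $(q,b)$-integrable set $B$, and such sets exhaust $X$, it follows that $\zeta(a,X)\le c$. By Theorem~\ref{T-int},
\[
\eta(t,B):=\zeta(t,B)-\int_X\bar P(a,y;t,B)\,\zeta(a,dy),\qquad t\ge a,
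\]
is an integral solution with values in $[0,1]$. It satisfies $\eta(a,X)=0$ and $\eta(b,X)\ge2c-c>0$. Thus $a$ is an entrance time with $d(a)>0$, and \eqref{crit} fails.

The last statement follows from Theorem~\ref{T-suf}.
\end{proof}

\begin{remark}
If $q$ does not depend on time, then either every $a\ge0$ is an entrance time or none is. In this case Theorem~\ref{T-uni} says that the solution is unique for all $(u,x)$ if and only if $\bar P$ is regular or there are no entrance times. This is the alternative found by Reuter~\cite{Reu} for countable chains in terms of Laplace transforms. In the nonhomogeneous case, the order in time of explosion and entrance also matters.
\end{remark}

\begin{remark}
For the backward equation, regularity is necessary for uniqueness, by a classical argument. Constants satisfy \eqref{BKE}. So, for each probability measure $\gamma$ on $X$, the function $\bar P(u,x;t,B)+(1-\bar P(u,x;t,X))\gamma(B)$ is a solution with values in $[0,1]$, and it differs from $\bar P$ unless $\bar P$ is regular.
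\end{remark}

\end{document}
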